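# Defect and evaluations through trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_0$ be an analytic disc, of any size, attached to a generic submanifold of $\mathbb C^N$. Trapani determined the values taken at a point of the closed disc by the infinitesimal deformations of $f_0$, with or without a fixed boundary point. He also gave a criterion for the discs through that point to form a manifold. We give a short proof of these results, whose main analytic input is the boundedness of the Hilbert transform in Hölder spaces. The proof allows any finite set of fixed points and any non-integer Hölder exponent.

## 1. Introduction

Consider a generic real submanifold $S$ of $\mathbb C^N$, of codimension $m$, and an analytic disc $f_0$ attached to it. Thus $f_0$ is holomorphic on the unit disc $\Delta$ and Hölder continuous on $\bar\Delta$, and $f_0(\partial\Delta)\subset S$. Write $M$ for the set of attached discs, and $M_p$ for the subset where $f(1)=p=f_0(1)$. If $\rho$ is a defining map of $S$ and $A=\partial\rho/\partial z$ along $f_0$, the infinitesimal deformations of $f_0$ are the holomorphic solutions $w$ of
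$$\operatorname{Re}(Aw)=0\quad\text{on }\partial\Delta .$$
One wants to know when $M$ and $M_p$ are manifolds, and which vectors occur as values $w(x)$ at a given $x\in\bar\Delta$. Interior values bear on the polynomial hull of $S$, and boundary values on the extension of CR functions.

For small discs the evaluation maps are governed by Tumanov's defect [Tu]; see also [BRT] and [R]. Large discs were studied in [F], [G] and [Č]. The description of the values for an arbitrary disc is due to Trapani [T]. His proof starts from a theorem of Trépreau on the operator $w\mapsto\operatorname{Re}(Aw)$ and its $L^2$ extension (see [T, Theorem 3.1]). It adapts that theorem to two further operators by means of the Birkhoff factorization, and then treats four evaluation spaces one at a time. The later work [BD] on boundary constraints concerns square matrices and also uses that factorization.

We replace this machinery by one observation. After a change of defining map, there are a holomorphic matrix $B$ and an integer $n$ with
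$$AB=\zeta^nI .$$
The equation $\operatorname{Re}(Aw)=\phi$ is then solved by the Schwarz integral as soon as $\phi$ satisfies finitely many explicit linear conditions. Linear algebra gives the exact range (Theorem 3.1), and Cauchy's formula gives all the evaluation spaces at once (Theorem 4.1). Trapani's manifold criterion and his four evaluation theorems are Corollaries 3.2 and 4.2. We need no Fredholm theory, no $L^2$ regularity and no partial indices. The assumption in [T] that the fractional part of the Hölder exponent exceeds $1/2$ also disappears.

The ingredients have precedents. The change of defining map is a version, with a pole allowed at the origin, of the matrix $G$ that Tumanov [Tu] constructs for small discs. Rational approximation followed by a Neumann series is a classical first step in matrix factorization [CG]. Functions with a symmetry such as $\delta=\zeta^k\bar\delta$ are used in [T] and [BD], and the Schwarz integral at a boundary zero is used in [R].

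The last two sections contain a totally real example and a hypersurface example. The first shows that one formula of [T] needs a scalar factor, which we supply. The second shows that an application to minimal submanifolds stated in [T] fails for large discs, so it is not among the results reproved here.

## 2. Preliminaries

Fix a positive non-integer $\alpha$. Functions are defined on $\partial\Delta$, with variable $\zeta=e^{i\theta}$, and integrals are taken over $0\le\theta\le2\pi$. Let $\mathcal O$ be the space of $C^\alpha$ functions whose Fourier coefficients $\hat g(j)$ vanish for $j<0$. We identify them with their holomorphic extensions, and use the same letter for vectors and matrices.

For real $\phi$ and $z\in\Delta$, the Schwarz integral is
$$T\phi(z)=\frac1{2\pi}\int\frac{\zeta+z}{\zeta-z}\,\phi\,d\theta=\hat\phi(0)+2\sum_{j\ge1}\hat\phi(j)z^j. \tag{2.1}$$
Privalov's theorem says that, for every non-integer $\alpha>0$, the operator $T$ is bounded from $C^\alpha(\partial\Delta,\mathbb R)$ to $C^\alpha(\bar\Delta)$, with $\operatorname{Re}T\phi=\phi$ on $\partial\Delta$. See [BER, Chapter VI].

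Throughout, $A$ is a complex $m\times N$ matrix of class $C^\alpha$, of rank $m$ at each point of $\partial\Delta$.

**Lemma 2.1.** *There are an integer $n\ge0$, an $N\times m$ matrix $B\in\mathcal O$ and a map $G\in C^\alpha(\partial\Delta,GL(m,\mathbb R))$ such that $AB=\zeta^nG$.*

*Proof.* Choose $\alpha'$ with $\lfloor\alpha\rfloor<\alpha'<\alpha$, and write $\|\cdot\|$ and $\|\cdot\|'$ for the $C^\alpha$ and $C^{\alpha'}$ norms. The product rule gives
$$\|HX\|'\le C\|H\|'\|X\|',\qquad \|HX\|\le C\big(\|H\|'\|X\|+\|H\|\,\|X\|'\big).$$
The Fejér means of the right inverse $A^*(AA^*)^{-1}$ are bounded in $C^\alpha$ and converge in $C^{\lfloor\alpha\rfloor}$, so they converge in $C^{\alpha'}$. Hence there is a trigonometric polynomial $Q$ for which $H=AQ-I$ is as small as we wish in $C^{\alpha'}$.

Given $0<\varepsilon<1/2$, we can therefore choose $Q$ so that $\|H\|'\le\varepsilon$ and the operator $KX=-iT(\operatorname{Im}HX)$, acting on $m\times m$ matrices in $\mathcal O$, satisfies
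$$\|KX\|'\le\varepsilon\|X\|',\qquad \|KX\|\le\varepsilon\|X\|+\varepsilon t\|X\|'$$
for some $t>0$. In the equivalent norm $\|X\|+t\|X\|'$, the operator $K$ has norm at most $2\varepsilon$. So $X=\sum_{j\ge0}K^jI$ converges in $\mathcal O$, solves $X=I+KX$, and satisfies $\|X-I\|'\le2\varepsilon\|I\|'$.

Taking imaginary parts gives $\operatorname{Im}X=-\operatorname{Im}HX$. Thus $G=(I+H)X=AQX$ is real, and it is invertible if $\varepsilon$ is small. Put $B=\zeta^nQX$, where $n$ is the degree of $Q$. ∎

The statements below are unchanged if $A$ is replaced by $G^{-1}A$, the right-hand sides $\phi$ by $G^{-1}\phi$, and the multipliers $\delta$ by $G^t\delta$. In the proofs we may therefore assume
$$AB=\zeta^nI. \tag{2.2}$$

To each $x\in\bar\Delta$ we attach a weight and a polynomial:
$$\begin{aligned}
&\nu(x)=2,&& q_x=(\zeta-x)(1-\bar x\zeta)&&\text{if }x\in\Delta,\\
&\nu(x)=1,&& q_x=i\bar\eta\,(\zeta-x)&&\text{if }x\in\partial\Delta,
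\end{aligned}$$
where $\eta$ is a fixed square root of $x$. For a finite set $Z\subset\bar\Delta$, put $\nu(Z)=\sum_{z\in Z}\nu(z)$ and $q_Z=\prod_{z\in Z}q_z$. On $\partial\Delta$ we have
$$q_Z=\zeta^{\nu(Z)}\,\overline{q_Z}. \tag{2.3}$$

**Lemma 2.2.** *If $f\in\mathcal O$ vanishes on $Z$, then $f/q_Z$ is integrable and its Fourier coefficients of negative index vanish. In particular $\int\zeta f/q_Z\,d\theta=0$.*

*Proof.* Division at an interior zero keeps us in $\mathcal O$, so assume $Z\subset\partial\Delta$. Integrability follows from the Hölder condition. Suppose that $g$ is integrable, $|y|=1$, and $(\zeta-y)g$ has no negative coefficients. Then $\hat g(j-1)=y\hat g(j)$ for $j<0$, and the Riemann–Lebesgue lemma forces $\hat g(j)=0$ for $j<0$. Apply this once for each point of $Z$. ∎

For $k\in\mathbb Z$ define
$$E_k=\{\delta\in C^\alpha(\partial\Delta,\mathbb C^m):\ \delta^tA\in\mathcal O,\ \ \zeta^k\bar\delta^{\,t}A\in\mathcal O\},\qquad
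\mathcal E_k=\{\delta\in E_k:\ \delta=\zeta^k\bar\delta\}.$$
Clearly $E_{k-1}\subset E_k$. The map $\delta\mapsto\zeta^k\bar\delta$ is an antilinear involution of $E_k$, so $E_k=\mathcal E_k\oplus i\mathcal E_k$. Put
$$e_k=\dim_{\mathbb C}E_k=\dim_{\mathbb R}\mathcal E_k .$$
For $x\in\bar\Delta$, let $\Psi_x(\delta)$ be the value of the row vector $\delta^tA$ at $x$.

**Proposition 2.3.** *The numbers $e_k$ are finite. Put $s_k=e_k-e_{k-1}$, and let $x\in\bar\Delta$.*

*a) The kernel of $\Psi_x$ in $E_k$ is $(\zeta-x)E_{k-1}$, and its kernel in $\mathcal E_k$ is $q_x\mathcal E_{k-\nu(x)}$.*

*b) The space $\Psi_x(E_k)$ has complex dimension $s_k$. The space $\Psi_x(\mathcal E_k)$ has real dimension $s_k+s_{k-1}$ if $x\in\Delta$, and $s_k$ if $x\in\partial\Delta$.*

*Proof.* Let $\delta\in E_k$. Multiplying by $B$ and using (2.2), we find that $\zeta^n\delta$ and $\zeta^{n+k}\bar\delta$ lie in $\mathcal O$. So $\delta$ is a trigonometric polynomial with frequencies in $[-n,n+k]$, and $e_k$ is finite.

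Suppose $\Psi_x(\delta)=0$. Then $\delta'=\delta/(\zeta-x)$ is of class $C^\alpha$. This is clear for $x\in\Delta$. For $x\in\partial\Delta$, the rank condition gives $\delta(x)=0$, and we divide a polynomial. Moreover
$$\delta'^{\,t}A=\frac{\delta^tA}{\zeta-x},\qquad \zeta^{k-1}\overline{\delta'}^{\,t}A=\frac{\zeta^k\bar\delta^{\,t}A}{1-\bar x\zeta}.$$
Both lie in $\mathcal O$, by Lemma 2.2 when $x\in\partial\Delta$. Hence $\delta'\in E_{k-1}$. If $\delta\in\mathcal E_k$, the same argument and (2.3) give $\delta/q_x\in\mathcal E_{k-\nu(x)}$. The reverse inclusions are immediate. This proves a), and b) follows. ∎

Define
$$F_k(x)=\{c\in\mathbb C^N:\ \Psi_x(\delta)c=0\ \text{ for all }\delta\in E_k\}.$$
This is the kernel of a matrix in $\mathcal O$ of constant rank $s_k$. So $F_k$ is a $C^\alpha$ vector bundle of rank $N-s_k$ over $\bar\Delta$. It is holomorphic over $\Delta$ and contains $\ker A$ over $\partial\Delta$.

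We now recall the notation of [T]. The space $\mathcal E_A=\mathcal E_0$ consists of the real $\gamma$ with $\gamma^tA\in\mathcal O$, and its dimension $d$ is the *defect*. The rows of the matrix $P(x)$ are the images under $\Psi_x$ of a basis of $\mathcal E_A$. The rank of $P(x)$ is $r$, and $l=\dim_{\mathbb R}\Psi_x(\mathcal E_A)$ for $x\in\Delta$. The kernels of $\Psi_0$ in $\mathcal E_0$ and $E_0$ are $N_A$ and $K_A$. By Proposition 2.3, $r$ and $l$ do not depend on $x$, and
$$d=e_0,\quad r=s_0,\quad l=s_0+s_{-1},\quad \ker P=F_0,\quad N_A=\zeta\mathcal E_{-2},\quad K_A=\zeta E_{-1}. \tag{2.4}$$

One calls $A$ *regular* if $N_A=0$, that is, if $e_{-2}=0$. One calls it *strongly regular* if $K_A=0$, that is, if $e_{-1}=0$, or equivalently $r=d$.

Finally, $r_1$ and $l_1$ are the numbers $r$ and $l$ of the matrix $\zeta A$. Multiplication by $\zeta$ maps the space $E_k$ of $\zeta A$ onto the space $E_{k+2}$ of $A$. Hence
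$$r_1=s_2,\qquad l_1=s_2+s_1. \tag{2.5}$$

## 3. The operator

Let $Z\subset\bar\Delta$ be finite, and write $\nu=\nu(Z)$ and $q=q_Z$. Let $\mathcal O^N(Z)$ be the space of $\mathbb C^N$-valued elements of $\mathcal O$ that vanish on $Z$. Let $C^\alpha(Z)$ be the space of $\mathbb R^m$-valued $C^\alpha$ maps that vanish on $Z\cap\partial\Delta$. We study
$$U_Z:\mathcal O^N(Z)\to C^\alpha(Z),\qquad U_Zw=\operatorname{Re}(Aw).$$

**Theorem 3.1.** *A map $\phi\in C^\alpha(Z)$ lies in the range of $U_Z$ if and only if*
$$\int\frac{\zeta\,\delta^t\phi}{q}\,d\theta=0\qquad\text{for all }\delta\in\mathcal E_{\nu-2}. \tag{3.1}$$
*The range is closed of codimension $e_{\nu-2}$, and $U_Z$ has a bounded right inverse on it.*

*Proof.* Let $\Gamma$ be the space of $\mathbb R^m$-valued functions $\gamma$ on $\partial\Delta\setminus Z$ such that $q\gamma$ is of class $C^\alpha$. By (2.3), these are the functions $\gamma=\zeta\delta/q$ with $\delta\in C^\alpha$ and $\delta=\zeta^{\nu-2}\bar\delta$. Each of them defines a bounded functional
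$$\langle\gamma,\phi\rangle=\int\gamma^t\phi\,d\theta$$
on $C^\alpha(Z)$. This functional is nonzero if $\gamma\ne0$, as one sees by taking $\phi=|q|^2\gamma$.

Suppose that $\phi\in C^\alpha(Z)$ satisfies
$$\hat\phi(0)=\dots=\hat\phi(n)=0,\qquad T\phi(z)=0\quad(z\in Z). \tag{3.2}$$
Then $w=\zeta^{-n}B\,T\phi$ lies in $\mathcal O^N(Z)$, and $U_Zw=\operatorname{Re}T\phi=\phi$ by (2.2).

The integral formula in (2.1) remains valid for $z\in Z\cap\partial\Delta$. Indeed $\phi(z)=0$ and $|\zeta-z|\le2|\zeta-tz|$ for $0<t<1$, so dominated convergence applies along the radius. Hence (3.2) is a finite system of equations $\langle\gamma_i,\phi\rangle=0$ with $\gamma_i\in\Gamma$. The $\gamma_i$ are the real and imaginary parts of $\bar\zeta^{\,j}$ and of $(\zeta+z)/(\zeta-z)$, multiplied by the basis vectors of $\mathbb R^m$.

A subspace that contains the common kernel of finitely many functionals is the common kernel of those linear combinations of them that vanish on it. So the range of $U_Z$ is the common kernel of the elements of $\Gamma$ that annihilate it.

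It remains to identify these elements. For $\gamma=\zeta\delta/q\in\Gamma$ and $w\in\mathcal O^N(Z)$,
$$\langle\gamma,U_Zw\rangle=\operatorname{Re}\int\frac{\zeta\,\delta^tAw}{q}\,d\theta .$$
If $\delta^tA\in\mathcal O$, this vanishes by Lemma 2.2. Conversely, suppose that it vanishes for $w=q\zeta^jc$, for all $j\ge0$ and $c\in\mathbb C^N$. Then the negative Fourier coefficients of $\delta^tA$ vanish. So $\gamma$ annihilates the range exactly when $\delta\in\mathcal E_{\nu-2}$. This proves (3.1) and gives the codimension.

The map $\phi\mapsto\zeta^{-n}B\,T\phi$ is a bounded right inverse on the closed subspace (3.2). Extend it to the range by choosing preimages for a basis of a finite-dimensional complement. ∎

For $Z=\emptyset$ this is Trépreau's description of the range as the annihilator of $N_A$.

For $Z=\{1\}$ we have $\zeta\delta/q=q\delta/|1-\zeta|^2$. By Proposition 2.3 a), condition (3.1) then reads
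$$\int\frac{\gamma^t\phi}{|1-\zeta|^2}\,d\theta=0\qquad\text{for all }\gamma\in\mathcal E_A\text{ with }\gamma(1)=0 .$$
In particular, $U_{\{1\}}$ is onto if and only if $r=d$. These are Theorem 3.7 and Corollary 3.9 of [T]. The case $Z=\{1,-1\}$ is his Theorem 3.19.

We return to the disc $f_0$, in the setting of [T]. There the attached discs of class $C^\alpha$ near $f_0$ are the zeros of a $C^1$ map $f\mapsto\rho(\cdot,f)$ with values in $C^\alpha(\partial\Delta,\mathbb R^m)$. Here $\rho(\zeta,\cdot)$ defines $S$ near $f_0(\zeta)$, and the differential at $f_0$ is $w\mapsto2\operatorname{Re}(Aw)$. Let $M(Z)$ be the set of attached discs that agree with $f_0$ on $Z$.

**Corollary 3.2.** *If $e_{\nu(Z)-2}=0$, then $M(Z)$ is a $C^1$ Banach manifold near $f_0$, with tangent space $\ker U_Z$ at $f_0$. In particular, $M$ is a manifold near $f_0$ if $A$ is regular, and $M_p$ is a manifold near $f_0$ if $A$ is strongly regular.*

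*Proof.* The defining map sends a neighborhood of $f_0$ in $f_0+\mathcal O^N(Z)$ into $C^\alpha(Z)$. By Theorem 3.1 its differential $2U_Z$ is onto and has a bounded right inverse. Apply the implicit function theorem. ∎

## 4. Evaluation spaces

For a finite set $Z\subset\bar\Delta$ and $x\in\bar\Delta\setminus Z$, put
$$W_x(Z)=\{w(x):\ w\in\mathcal O^N(Z),\ \operatorname{Re}(Aw)=0\}.$$

**Theorem 4.1.** *Write $W=W_x(Z)$ and $\nu=\nu(Z)$.*

*a) If $x\in\Delta$, then*
$$W=\Big\{c\in\mathbb C^N:\ \operatorname{Re}\frac{\Psi_x(\delta)c}{q_Z(x)}=0\ \text{ for all }\delta\in\mathcal E_\nu\Big\}.$$
*Its real codimension is $s_\nu+s_{\nu-1}$, and $W\cap iW=F_\nu(x)$.*

*b) If $x\in\partial\Delta$, then*
$$W=\{c\in F_{\nu-1}(x):\ \operatorname{Re}(A(x)c)=0\}.$$
*Its real codimension in $\{c:\operatorname{Re}(A(x)c)=0\}$ is $s_{\nu-1}$, and $W\cap iW=\ker A(x)$.*

*c) In both cases $W+iW=F_{\nu-1}(x)$.*

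*Proof.* Let $c\in\mathbb C^N$. If $x\in\partial\Delta$, assume that $\operatorname{Re}(A(x)c)=0$, which is necessary for $c\in W$. The polynomial $v=q_Z\,c/q_Z(x)$ vanishes on $Z$ and equals $c$ at $x$. So $c\in W$ exactly when $\operatorname{Re}(Av)$, which belongs to $C^\alpha(Z\cup\{x\})$, lies in the range of $U_{Z\cup\{x\}}$. By Theorem 3.1, this means that
$$\int\operatorname{Re}\frac{\zeta f}{q_x}\,d\theta=0,\qquad\text{where } f=\frac{\delta^tAc}{q_Z(x)}\in\mathcal O, \tag{4.1}$$
for all $\delta\in\mathcal E_{\nu+\nu(x)-2}$. The integral converges absolutely.

*Interior point.* By Cauchy's formula, the integral equals $2\pi\operatorname{Re}f(x)/(1-|x|^2)$. This gives the formula in a). The codimension comes from Proposition 2.3 b). Since $\mathcal E_\nu$ spans $E_\nu$, we also get $W\cap iW=F_\nu(x)$. It follows that
$$\dim_{\mathbb R}(W+iW)=2(2N-s_\nu-s_{\nu-1})-2(N-s_\nu)=\dim_{\mathbb R}F_{\nu-1}(x).$$

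If $\delta\in\mathcal E_{\nu-1}$ and $\lambda\in\mathbb C$, then $(\lambda+\bar\lambda\zeta)\delta\in\mathcal E_\nu$. As $|x|<1$, the number $\lambda+\bar\lambda x$ takes every complex value. So the formula in a) gives $W\subset F_{\nu-1}(x)$, and c) follows from the equality of dimensions.

*Boundary point.* With $a=-i\eta f(x)$, write
$$\frac{\zeta f}{q_x}=\frac{\zeta\,(f-f(x))}{q_x}+\frac a2+\frac a2\,\frac{\zeta+x}{\zeta-x}.$$
The first term is integrable with integral zero, by Lemma 2.2. The function $(\zeta+x)/(\zeta-x)$ is purely imaginary and not integrable. Since (4.1) converges absolutely, $a$ must be real, and the integral equals $\pi a$. So (4.1) says that $\Psi_x(\delta)c=0$ for all $\delta\in\mathcal E_{\nu-1}$. This is the formula in b).

The vectors $\bar\eta^{\,\nu-1}\delta(x)$, for $\delta\in\mathcal E_{\nu-1}$, are real. By Proposition 2.3 b), they fill a subspace of $\mathbb R^m$ of dimension $s_{\nu-1}$. If $Y$ is its orthogonal complement in $\mathbb R^m$, then
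$$W=A(x)^{-1}(iY),\qquad F_{\nu-1}(x)=A(x)^{-1}(Y+iY).$$
As $A(x)$ maps onto $\mathbb C^m$, the rest of b) and c) follows. ∎

Write $W_x=W_x(\emptyset)$ and $W_x(y)=W_x(\{y\})$. For $x\in\Delta$ and $\gamma\in\mathcal E_{(\zeta-x)A}$, let $\tilde\Psi_x(\gamma)$ be the value of $(\zeta-x)\gamma^tA$ at $x$. The four parts of the next corollary are Theorems 4.1, 4.2, 4.4 and 4.5 of [T].

**Corollary 4.2.** *Let $y\in\partial\Delta$.*

*a) For $x\in\Delta$, the space $W_x=\{c:\operatorname{Re}(P(x)c)=0\}$ has real codimension $l$. The space $W_x\cap iW_x=\ker P(x)$ has complex codimension $r$, and $W_x+iW_x$ has complex codimension $l-r$.*

*b) For $x\in\partial\Delta$,*
$$W_x=\{c:\ \operatorname{Re}(A(x)c)=0,\ \ \delta^t(x)A(x)c=0\ \text{ for all }\delta\in K_A\}.$$
*It has real codimension $l-r$ in $\{c:\operatorname{Re}(A(x)c)=0\}$. Moreover $W_x\cap iW_x=\ker A(x)$, and $W_x+iW_x$ has complex codimension $l-r$.*

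*c) For $x\in\Delta$,*
$$W_x(y)=\Big\{c:\ \operatorname{Re}\Big(\frac{y}{(x-y)^2}\,\tilde\Psi_x(\gamma)c\Big)=0\ \text{ for all }\gamma\in\mathcal E_{(\zeta-x)A}\text{ with }\gamma(y)=0\Big\}.$$
*It has real codimension $l_1-r_1+r$. The space $W_x(y)\cap iW_x(y)$ is the common kernel of these $\tilde\Psi_x(\gamma)$ and has complex codimension $l_1-r_1$. Moreover $W_x(y)+iW_x(y)=\ker P(x)$.*

*d) For $x\in\partial\Delta\setminus\{y\}$,*
$$W_x(y)=\{c:\ \operatorname{Re}(A(x)c)=0,\ \ \gamma^t(x)A(x)c=0\ \text{ for all }\gamma\in\mathcal E_A\}.$$
*It has real codimension $r$ in $\{c:\operatorname{Re}(A(x)c)=0\}$. Moreover $W_x(y)\cap iW_x(y)=\ker A(x)$ and $W_x(y)+iW_x(y)=\ker P(x)$.*

*Proof.* Take $\nu=0$ and $\nu=1$ in Theorem 4.1, and use (2.4) and (2.5). Only the equations in c) need to be rewritten. Multiplication by $q_x$ maps $\mathcal E_{(\zeta-x)A}$ onto $\mathcal E_2$. By Proposition 2.3 a), the $\gamma$ in c) are therefore the functions $q_y\delta/q_x$ with $\delta\in\mathcal E_1$. Since $q_y(x)^2=-(x-y)^2/y$, we get
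$$\frac{\Psi_x(\delta)}{q_y(x)}=-(1-|x|^2)\,\frac{y}{(x-y)^2}\,\tilde\Psi_x(\gamma).\qquad∎$$

In particular, the complex spans of the spaces $W_x(y)$ form the bundle $F_0$ over $\bar\Delta\setminus\{y\}$, as in [T, Proposition 4.6]. We also recover [T, Theorem 4.8].

**Corollary 4.3.** *If $d=0$, then $f\mapsto f(0)$ is an open map on a neighborhood of $f_0$ in $M$. If $\zeta A$ is strongly regular, the same holds in $M_p$.*

*Proof.* The two hypotheses say that $e_{\nu(Z)}=0$, for $Z=\emptyset$ and $Z=\{1\}$ respectively. Then $e_k=0$ for all $k\le\nu(Z)$. So $M(Z)$ is a manifold near $f_0$ by Corollary 3.2, and the evaluation is a submersion at $f_0$ by Theorem 4.1 a). ∎

## 5. The totally real case ($N=m$)

Theorem 4.4 a) of [T] is printed without the factor $y/(x-y)^2$ of Corollary 4.2 c). This factor equals $1$ for $x=0$ and $y=1$, the case computed there. It cannot be dropped in general.

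Take $N=m=2$, $x=0$, $y=i$ and
$$A=\begin{pmatrix}1&-\bar\zeta\\ i&i\bar\zeta\end{pmatrix},\qquad w=\begin{pmatrix}i-\zeta\\-1-i\zeta\end{pmatrix},\qquad \gamma=\begin{pmatrix}\operatorname{Re}(1-i\bar\zeta)\\ \operatorname{Im}(1-i\bar\zeta)\end{pmatrix}.$$
Since $w_2=\zeta\bar w_1$, we have $\operatorname{Re}(Aw)=0$. Both $w$ and $\gamma$ vanish at $i$, and $\zeta\gamma^tA=(\zeta-i,\,-1-i\zeta)$ is holomorphic. However, $\tilde\Psi_0(\gamma)w(0)=2$. This number becomes purely imaginary only after multiplication by the factor, which here is $-i$.

## 6. The hypersurface case ($m=1$)

Corollary 4.11 of [T] asserts that the discs of defect zero are dense in $M$ when every point of $S$ is minimal. An example from [R, §1] shows that this fails for large discs.

Let $S$ be a small neighborhood of the circle $\{|z_1|=1,\ z_2=0\}$ in the hypersurface
$$\operatorname{Re}(z_1z_2)=(|z_1|^2-1)^2,$$
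and let $f_0(\zeta)=(\zeta,0)$. The Levi form does not vanish along the circle. So $S$ contains no complex curve, and every point of $S$ is minimal.

Let $f=(f_1,f_2)$ be an attached disc close to $f_0$. By Rouché's theorem, $f_1$ has a zero in $\Delta$. The harmonic function $\operatorname{Re}(f_1f_2)$ is nonnegative on $\partial\Delta$ and vanishes at that zero, so it vanishes identically. Hence $f_2\equiv0$, and $|f_1|=1$ on $\partial\Delta$. The matrix of $f$ is then $A=(0,f_1/2)$, so the constant $\gamma=1$ belongs to $\mathcal E_A$. Thus every attached disc near $f_0$ has positive defect.

## References

[BER] M. S. Baouendi, P. Ebenfelt, L. P. Rothschild, *Real Submanifolds in Complex Space and Their Mappings*, Princeton University Press, 1999.

[BRT] M. S. Baouendi, L. P. Rothschild, J.-M. Trépreau, On the geometry of analytic discs attached to real manifolds, *J. Differential Geom.* 39 (1994), 379–405.

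[BD] F. Bertrand, G. Della Sala, Riemann–Hilbert problems with constraints, arXiv:1407.3709.

[Č] M. Černe, Analytic discs attached to a generating CR-manifold, *Ark. Mat.* 33 (1995), 217–248.

[CG] K. Clancey, I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser, 1981.

[F] F. Forstnerič, Analytic disks with boundaries in a maximal real submanifold of $\mathbb C^2$, *Ann. Inst. Fourier* 37 (1987), 1–44.

[G] J. Globevnik, Perturbation by analytic discs along maximal real submanifolds of $\mathbb C^N$, *Math. Z.* 217 (1994), 287–316.

[R] P. Rossi, On the defect of an analytic disc, *Ann. Mat. Pura Appl.* 173 (1997); arXiv:math/9604201.

[T] S. Trapani, Defect and evaluations, arXiv:math/9604202. Statement numbers and corrections refer to this version.

[Tu] A. Tumanov, Extension of CR-functions into a wedge from a manifold of finite type, *Mat. Sb.* 136 (1988), 128–139.
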